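\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{Im}

\title[Certificates of minimal size for plane amoebas]
{Certificates of minimal size\\ for plane amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that non-containment of a point in a plane amoeba has certificates
whose size does not grow as the point approaches the amoeba. Our main result
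is a determinantal representation. A generic polynomial $f$ of bidegree
$(n,m)$ without zeros on the unit torus is a monomial times $\det(I-KD)$.
Here $K$ is a strict contraction of the least possible size $n+m$, and $D$ is
diagonal with entries $z^{\pm1},w^{\pm1}$. The signs of the exponents display
the order of the complement component. This carries the contractive
representation of stable polynomials over to complement components of every
order, and it proves the generic case of a conjecture of Jackson and Woerdeman
in all bidegrees.

Without any genericity assumption, we show that $f$ has no zero on the torus
if and only if $|f|^2$ is a positive constant plus a sum of Hermitian squares
of polynomials of bidegree at most $(n,m)$. Hence the sums of squares
approximation of Theobald and de Wolff is exact in the plane at level
$\deg f+1$.
\end{abstract}

\maketitle

\section{Introduction}

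For a polynomial $f\in\C[z_1,\dots,z_r]$, the \emph{amoeba} of $f$, introduced
by Gel$'$fand, Kapranov, and Zelevinsky \cite{gkz}, is the set
\[
 \cA_f\ =\ \{(\log|z_1|,\dots,\log|z_r|)\,:\,z\in(\C^*)^r,\ f(z)=0\}\,.
\]
The components of its complement are convex, and each is labeled by a lattice
point of the Newton polytope, its \emph{order} \cite{fpt}. After rescaling the
variables, deciding whether a point lies in $\cA_f$ means deciding whether $f$
has a zero on $\T^r$, where $\T$ is the unit circle.

Purbhoo \cite{purbhoo} certified non-containment by showing that a suitable
multiple of $f$ is lopsided, that is, one of its terms outweighs all the
others together. Theobald and de Wolff \cite{tdw} gave certificates in the form
of polynomial identities, which can be found by semidefinite programming. They
also constructed special certificates from which the order can be read off.
In both papers, the degree bounds tend to infinity as the point approaches the
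amoeba.

For one kind of complement component in the plane, much more is known. Suppose
that $f(z,w)$ has bidegree $(n,m)$ and no zero in the closed bidisk. Then
\begin{equation}\label{eq:stable}
 f\ =\ f(0,0)\,\det\big(I-L\diag(zI_n,wI_m)\big)
\end{equation}
with a strict contraction $L$. This is a theorem of Grinshpan,
Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman \cite{gkvw}, building on work
of Kummert \cite{kummert}, and it is closely related to the Helton--Vinnikov
theorem \cite{hv}. It certifies the points of the component of order $(0,0)$
by a matrix of size $n+m$. Sums of squares formulas for polynomials without
zeros on a face of the bidisk were found by Geronimo, Iliev, and Knese
\cite{gik}. Neither result covers a bounded complement component.

Jackson and Woerdeman \cite{jw} conjectured that every $f$ without zeros on
$\T^2\cup\{(0,0)\}$ has a representation \eqref{eq:stable} with
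$\Sigma-L\Sigma L^*\succ0$ for a diagonal matrix $\Sigma$ with entries $\pm1$.
They proved this for $m=1$ under an additional non-vanishing assumption.
Groenewald, ter Horst, and Woerdeman \cite{ghw} characterized when a given
representation can be brought into this form by a block diagonal similarity.

In this paper, we construct certificates of fixed size for complement
components of arbitrary order in the plane. In Section~\ref{se:sos} we show
that the membership problem is decided by a single semidefinite program of
size $(n+1)(m+1)$ (Theorem~\ref{th:sos}). As a consequence, the approximation
of \cite{tdw} is exact at level $\deg f+1$ (Corollary~\ref{co:exact}).

The main result is Theorem~\ref{th:main} in Section~\ref{se:det}. It gives
a contractive determinantal representation of size $n+m$ for every $f$ without
zeros on $\T^2$ whose curve meets its reflection in $\T^2$ transversally. This
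hypothesis holds outside a proper real algebraic subset of the coefficient
space. Thus the polynomials having a given point in a complement component of
given order are, up to a nowhere dense set and a scalar factor, the image of a
matrix ball (Corollary~\ref{co:amoeba}). We obtain the conjecture of Jackson
and Woerdeman under the same hypothesis (Corollary~\ref{co:jw}). We have not
been able to remove the hypothesis, so the conjecture remains open for the
exceptional polynomials.

In Section~\ref{se:computing} we describe how to compute the certificates, and
in Section~\ref{se:outlook} we discuss the remaining questions.

\section{Preliminaries}

Let $P_{a,b}$ be the space of complex polynomials of degree at most $a$ in the
first and at most $b$ in the second variable. We identify it with the space of
sections of $\cO(a,b)$ on $S=\PP^1\times\PP^1$, so that each of its nonzero
elements has a zero set in $S$. For a polynomial $q$, we write $\bar q$ for the
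polynomial with conjugate coefficients. For a square matrix $A$ we put
$\im A=(A-A^*)/2i$, and $\|A\|$ is the operator norm. Unless stated otherwise,
$n,m\ge1$.

\subsection{Order and reflection}
Let $f$ be a Laurent polynomial without zeros on $\T^r$. The order of the
complement component containing the origin is the vector $\alpha$ whose $j$-th
entry is the winding number of $f$ along the $j$-th circle \cite{fpt}. We call
it the \emph{order of $f$}. It is the unique $\alpha$ for which
$z^{-\alpha}f$ has a continuous logarithm on $\T^r$.

The \emph{reflection} of $f\in P_{n,m}$ is
$f^*(z,w)=z^nw^m\bar f(1/z,1/w)\in P_{n,m}$. We call $f$ \emph{transversal}
if $f$ and $f^*$ have exactly $2nm$ common zeros in $S$. Since $2nm$ is the
intersection number, this means that the two curves are smooth and transversal
at all their common points. For $s\in\R^2$ put
$f_s(z,w)=f(e^{s_1}z,e^{s_2}w)$.

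\begin{lemma}\label{le:generic}
\begin{enumerate}
\item[(a)] The non-transversal polynomials lie in a proper real algebraic
subset of $P_{n,m}$.
\item[(b)] Let $f$ be squarefree, of bidegree exactly $(n,m)$, and not
divisible by $z$ or $w$. Suppose that the support of $f$ contains at least one
point from each pair of opposite corners of $[0,n]\times[0,m]$. Then $f_s$ is
transversal for all $s$ in a dense open subset of $\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Bertini's theorem, the pairs of curves meeting transversally form a
nonempty Zariski open subset of $P_{n,m}\times P_{n,m}$. The pairs $(f,f^*)$
are a real form of this complex vector space, and hence Zariski dense.

(b) After rescaling, the curves of $f_s$ and $(f_s)^*$ become those of $f$ and
$f^*(t_1z,t_2w)$, where $t_j=e^{-2s_j}$. For $t$ in a nonempty Zariski open
subset of $(\C^*)^2$, they meet transversally within $(\C^*)^2$ by Kleiman's
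theorem \cite{kleiman}. Each of them meets the four boundary lines of $S$ in
finitely many points. So for general $t$ they can only share corners of the
boundary, and this is excluded by the assumption on the support. Finally, the
positive real $t$ are Zariski dense.
\end{proof}

\subsection{Real coordinates}
Given $\zeta,\omega\in\T$ and $f\in P_{n,m}$, put
\begin{equation}\label{eq:cayley}
 z=\zeta\,\frac{x-i}{x+i}\,,\qquad w=\omega\,\frac{y-i}{y+i}\,,\qquad
 F(x,y)=(x+i)^n(y+i)^mf(z,w)\,.
\end{equation}
This is an automorphism of $S$ which identifies the real points of $S$ with
$\T^2$. The map $f\mapsto F$ is a linear automorphism of $P_{n,m}$, and it
sends $f^*$ to $\zeta^n\omega^m\bar F$. If $F=g+ih$ with real polynomials
$g,h$, then the common zeros of $f$ and $f^*$ correspond to those of $g$ and
$h$. We will use the following standard facts on complete intersections.

\begin{lemma}\label{le:ci}
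Let $g,h\in P_{n,m}$ have a finite set $\cZ$ of common zeros in $S$, with
$\cZ\subset\C^2$, and let $R=\C[x,y]/\langle g,h\rangle$.
\begin{enumerate}
\item[(a)] The map $P_{n-1,2m-1}\to R$ is bijective.
\item[(b)] The map $P_{2n,2m}\to R$ is onto, with kernel $gP_{n,m}+hP_{n,m}$.
\item[(c)] If the Jacobian determinant $\Jac$ of $(g,h)$ has no zero on $\cZ$,
then $\sum_{p\in\cZ}q(p)/\Jac(p)=0$ for all $q\in P_{2n-2,2m-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal sheaf $\mathcal I$ generated by $g,h$ has the Koszul resolution
\[
 0\to\cO(a-2n,b-2m)\to\cO(a-n,b-m)^{\oplus2}\to\mathcal I(a,b)\to0\,.
\]
For $(a,b)=(n-1,2m-1)$ the line bundles are $\cO(-n-1,-1)$ and $\cO(-1,m-1)$.
They have no cohomology, so neither has $\mathcal I(a,b)$. This gives (a), and
also the surjectivity in (b). The kernel in (b) is obtained from
$(a,b)=(2n,2m)$ and $H^1(S,\cO)=0$. Part (c) is the global residue theorem
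\cite[Section~5.1]{gh} for the form $q\,dx\wedge dy/(gh)$. Since the canonical
bundle of $S$ is $\cO(-2,-2)$, this form has poles only along the two curves.
\end{proof}

\section{Exactness of the sums of squares approximation}\label{se:sos}

\begin{thm}\label{th:sos}
A polynomial $f\in P_{n,m}$ has no zero on $\T^2$ if and only if there are
$\varepsilon>0$ and $q_1,\dots,q_k\in P_{n,m}$ with
\begin{equation}\label{eq:sos}
 |f|^2\ =\ \varepsilon+|q_1|^2+\dots+|q_k|^2\qquad\text{on }\T^2\,.
\end{equation}
\end{thm}

The closest earlier result is due to Blekherman \cite{blekherman}: the square
of a positive ternary form lies in the interior of the cone of sums of
squares. The technique of counting positive eigenvalues on non-real points
also comes from that line of work, see \cite{blekherman,bssv}. We need two
lemmas.

\begin{lemma}\label{le:signature}
Let $g,h\in P_{n,m}$ be real and have finitely many common zeros in $S$, none
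of them real. Let $\ell$ be a real linear functional on the real polynomials
in $P_{2n,2m}$ with $\ell(q^2)\ge0$ for all real $q\in P_{n,m}$. If
$\ell(g^2)=\ell(h^2)=0$, then $\ell=0$.
\end{lemma}

\begin{proof}
In this proof all polynomials and vector spaces are real. After a real change
of coordinates in each factor of $S$, the common zeros lie in $\C^2$. By the
Cauchy--Schwarz inequality, $\ell$ vanishes on $gP_{n,m}+hP_{n,m}$. By
Lemma~\ref{le:ci}(b) it descends to the algebra
$R=\R[x,y]/\langle g,h\rangle$. The radical of the bilinear form
$\beta(u,v)=\ell(uv)$ on $R$ is an ideal. Let $R'$ be the quotient.

Every residue field of $R$ is $\C$, so by Hensel's lemma $R$ contains an
element $\iota$ with $\iota^2=-1$. Since
$\beta(\iota u,\iota v)=-\beta(u,v)$, the form $\beta$ has signature $(k,k)$
on $R'$, where $\dim R'=2k$.

Let $V_0\subset V\subset R'$ be the images of $P_{n-1,m-1}$ and $P_{n,m}$.
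As $\beta$ is positive semidefinite on $V$, we have $\dim V\le k$. By
Lemma~\ref{le:ci}(a) we have $R'=V_0+y^mV_0$, so $\dim V_0\ge k$. Hence
$V=V_0$. Thus $V$ is closed under multiplication by $x$ and $y$. It contains
$1$, so $V=R'$. This gives $2k\le k$, and therefore $\ell=0$.
\end{proof}

\begin{lemma}\label{le:witt}
Let $F\in P_{n,m}$ be real and define a reduced, irreducible complex curve
$C\subset S$ without real points. Then there are $u_1,u_2\in P_{n,m}$ with
$u_1\notin\C F$ and $u_1\bar u_1+u_2\bar u_2\in F\cdot P_{n,m}$.
\end{lemma}

\begin{proof}
Let $\pi:Y\to C$ be the normalization and $\gamma$ its genus. The real curve
$Y$ has no real points. By a theorem of Witt \cite{witt}, $-1$ is then a sum of
two squares in $\R(Y)$. So there is $\psi_0\in\C(Y)$ with
$\psi_0\bar\psi_0=-1$. Conjugation acts freely on $Y$ and changes the sign of
$\dv\psi_0$. Hence $\dv\psi_0=\bar D-D$ for some divisor $D$. Adding a multiple
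of a conjugate pair of points to $D$, we may assume
$\deg D\in\{\gamma,\gamma+1\}$. By Riemann--Roch there is a nonzero
$s\in\C(Y)$ for which $E=D+\dv s$ is effective. Then $\psi=\psi_0\bar s/s$
satisfies
\[
 \psi\bar\psi=-1\,,\qquad\dv\psi=\bar E-E\,,\qquad\deg E\le\gamma+1\,.
\]

The space $H^0(Y,\omega_Y\otimes\pi^*\cO(2,2))$ has dimension
$\gamma-1+2(n+m)>\deg E$. So it contains a nonzero section $s_1$ vanishing on
$E$, and then it also contains $s_2=\psi s_1$. Since
$\pi_*\omega_Y\subset\omega_C=\cO_C(n-2,m-2)$, both are sections of
$\cO_C(n,m)$. As $H^1(S,\cO)=0$, they lift to $u_1,u_2\in P_{n,m}$. On $C$ we
have $u_1\bar u_1+u_2\bar u_2=(1+\psi\bar\psi)u_1\bar u_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sos}]
Clearly \eqref{eq:sos} excludes zeros on $\T^2$. For the converse, note that
identities of the form \eqref{eq:sos} can be multiplied, and the bidegrees add.
So we may assume that $f$ is irreducible of bidegree exactly $(n,m)$. Factors
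in at most one variable are covered by the Fej\'er--Riesz theorem, so let
$n,m\ge1$.

Let $F=g+ih$ be given by \eqref{eq:cayley}. We claim that $F\bar F=g^2+h^2$ is
an interior point of the cone of sums of squares of real elements of
$P_{n,m}$. Otherwise there is a functional $\ell\ne0$ which is nonnegative on
this cone and satisfies $\ell(g^2)=\ell(h^2)=0$.

If $F$ and $\bar F$ are not proportional, then $g$ and $h$ have finitely many
common zeros, and none is real. This contradicts Lemma~\ref{le:signature}.
If they are proportional, we may scale $F$ to be real. Then $\ell$, extended
linearly to complex polynomials, vanishes on $F\cdot P_{n,m}$. With $u_1,u_2$
from Lemma~\ref{le:witt} we get $\ell(u_1\bar u_1)=0$. The real or the
imaginary part of $u_1$ is thus a real polynomial $u\notin\R F$ with
$\ell(u^2)=0$. Since $F$ is irreducible and has no real zeros,
Lemma~\ref{le:signature} applies to $F$ and $u$. Again we have a
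contradiction.

Hence $F\bar F-\varepsilon(1+x^2)^n(1+y^2)^m$ is a sum of squares of real
elements of $P_{n,m}$ for some $\varepsilon>0$. Dividing by
$(1+x^2)^n(1+y^2)^m$ gives \eqref{eq:sos}.
\end{proof}

Write $z=X_1+iY_1$, $w=X_2+iY_2$, and $f=f^{\rm re}+if^{\rm im}$. A certificate
in the standard approach of \cite{tdw} for a point $\lambda\in(0,\infty)^2$ is
an identity of real polynomials
\begin{equation}\label{eq:tdw}
 p\,f^{\rm re}+p'f^{\rm im}+\sum_{j=1}^2r_j\,(X_j^2+Y_j^2-\lambda_j^2)+H+1\ =\ 0
\end{equation}
with a sum of squares $H$. The $t$-th level of the approximation consists of
the points having a certificate whose summands have degree at most $2t$.

\begin{cor}\label{co:exact}
Let $f\in\C[z,w]$ have total degree $d$, and let $t=2\lceil d/2\rceil\le d+1$.
Every $\lambda$ with $(\log\lambda_1,\log\lambda_2)\notin\cA_f$ has a
certificate \eqref{eq:tdw} of level~$t$.
\end{cor}

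\begin{proof}
By rescaling we may assume $\lambda=(1,1)$. Take \eqref{eq:sos} with $n=m=d$.
Multiply each $q_j$ by $(zw)^{-\lfloor d/2\rfloor}$, and replace
$z^{-1},w^{-1}$ by $X_1-iY_1,X_2-iY_2$. This gives polynomials of degree at most
$t$ with the same modulus on $\T^2$. Hence there is a sum of squares $H$ of
degree at most $2t$ such that
$1+H-\varepsilon^{-1}\big((f^{\rm re})^2+(f^{\rm im})^2\big)$ vanishes on
$\T^2$. Division by the polynomials $Y_j^2+X_j^2-1$ does not raise degrees. The
remainder has degree at most one in each $Y_j$ and vanishes on $\T^2$, so it is
zero.
\end{proof}

\section{Determinantal certificates}\label{se:det}

A \emph{contractive certificate of size $N$} for a Laurent polynomial $f$ in
$z_1,\dots,z_r$ is an identity
\begin{equation}\label{eq:cert}
 f\ =\ c\,z^\alpha\det\big(I_N-KD(z)\big)\,,\qquad c\in\C^*,\quad\|K\|<1\,,
\end{equation}
where $D(z)$ is diagonal with entries among $z_1^{\pm1},\dots,z_r^{\pm1}$.
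We first observe that such certificates always exist if the size is not
restricted.

\begin{prop}\label{pr:cert}
A Laurent polynomial $f$ has no zero on $\T^r$ if and only if it has a
contractive certificate. In every such certificate, $\alpha$ is the order
of~$f$.
\end{prop}

\begin{proof}
On $\T^r$ the matrix $D$ is unitary, so $\det(I-tKD)$ has no zero there for
$0\le t\le1$. Thus \eqref{eq:cert} shows that $f$ has no zero and is homotopic
to $cz^\alpha$ as a map to $\C^*$.

Conversely, let $z^{-\alpha}f=e^\vartheta$ with a smooth function $\vartheta$
on $\T^r$. Let $\|\cdot\|_1$ be the sum of the moduli of the Fourier
coefficients. Choose $k\ge2$ with $\|e^{\vartheta/k}-1\|_1<1/2$. Truncating
$e^{\vartheta/k}$ gives a Laurent polynomial $g$ such that $\|1-g\|_1<1/2$ and
such that $\delta=g^k-z^{-\alpha}f$ satisfies $\|\delta\|_1<2^{-k}$. Let $G$ be
$(1-g)I_k$ plus the cyclic shift matrix with weights $1,\dots,1,\delta$. Then
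$\det(I-G)=z^{-\alpha}f$. The matrix $(\|G_{jl}\|_1)$ has spectral radius
$\|1-g\|_1+\|\delta\|_1^{1/k}<1$.

Represent each term of $G_{jl}$ by its own directed path from $j$ to $l$.
Label the edges by variables or their inverses whose product is the monomial,
using $z_1z_1^{-1}$ for a constant. Give the first edge the coefficient as
weight, and the others weight $1$. Let $D$ carry the labels. Let $K_{ee'}$ be
the weight of $e'$ if $e'$ starts where $e$ ends, and $0$ otherwise. Passing
from edges to vertices and eliminating the inner vertices of the paths gives
$\det(I-KD)=\det(I-G)$. The absolute weights of all walks have a finite sum, so
the matrix $(|K_{ee'}|)$ has spectral radius less than $1$. A nonnegative matrix
with this property is diagonally similar to a strict contraction. The same
similarity makes $K$ a strict contraction and does not change $D$.
\end{proof}

This construction gives no bound on the size in terms of the degree. On the
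other hand, if the Newton polygon of $f(z,w)$ has width $n$ and height $m$, then
every contractive certificate has size at least $n+m$. Our main result is that
this size suffices.

\begin{thm}\label{th:main}
Let $f\in P_{n,m}$ be transversal. Then $f$ has no zero on $\T^2$ and has order
$(\alpha_1,\alpha_2)$ if and only if
\begin{equation}\label{eq:main}
 f\ =\ c\,z^{\alpha_1}w^{\alpha_2}\det\Big(I-K\diag\big(z^{-1}I_{\alpha_1},\,
 zI_{n-\alpha_1},\,w^{-1}I_{\alpha_2},\,wI_{m-\alpha_2}\big)\Big)
\end{equation}
for some $c\in\C^*$ and some $(n+m)\times(n+m)$ matrix $K$ with $\|K\|<1$.
\end{thm}

The proof starts by splitting the common zeros of the real and imaginary parts
into two conjugate halves. Such a splitting was used by Plaumann and Vinzant
\cite{pv}, following a method of Dixon, to represent hyperbolic plane curves.
The identity in Lemma~\ref{le:kernel} is an indefinite form of the sums of
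squares formula of Cole and Wermer \cite{cw}. Two tools from the stable case
are not available here. The first is definiteness, which guarantees that the
construction does not degenerate. We replace it by a choice of the half in
Lemma~\ref{le:half}. The second is dilation of the variables, which makes a
contraction strict, but fails when both $z$ and $z^{-1}$ occur. We replace it
by a fixed point argument.

\subsection*{Splitting the common zeros}

Let $f$ be transversal without zeros on $\T^2$. Choose $\zeta,\omega$ in
\eqref{eq:cayley} so that no common zero of $f$ and $f^*$ has $z=\zeta$ or
$w=\omega$. The coefficient of $x^ny^m$ in $F$ is $f(\zeta,\omega)\ne0$. We
scale it to be $1$, and call elements of $P_{n,m}$ with this property
\emph{monic}. Write $F=g+ih$ with real $g,h$. Then:
\begin{itemize}
\item[($*$)] $g$ is monic, $h$ has no term $x^ny^m$, and the set $\cZ$ of their
common zeros in $S$ consists of $2nm$ non-real points of $\C^2$.
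\end{itemize}
The next three lemmas use only ($*$). Put $\Lambda=P_{n-1,m-1}$, a space of
dimension $nm$.

\begin{lemma}\label{le:half}
There is a partition $\cZ=W\sqcup\overline W$ such that the evaluation map
$\Lambda\to\C^W$ is bijective.
\end{lemma}

\begin{proof}
Choose $W\subset\cZ$ maximal under inclusion such that
$W\cap\overline W=\emptyset$ and $\Lambda\to\C^W$ is onto. Let $q\in\Lambda$
vanish on $W$. If $q(p)\ne0$ for some $p\in\cZ\setminus(W\cup\overline W)$, then
we could add $p$ to $W$, because $p\ne\bar p$. So $q$ vanishes on
$\cZ\setminus\overline W$.

For $p\in W$, choose $q'\in\Lambda$ equal to $1$ at $p$ and to $0$ on the rest
of $W$. Then $q\,\overline{q'}$ vanishes on $\cZ\setminus\{\bar p\}$ and has
the value $q(\bar p)$ at $\bar p$. Lemma~\ref{le:ci}(c) gives $q(\bar p)=0$.
Thus $q$ vanishes on $\cZ$, and $q=0$ by Lemma~\ref{le:ci}(a). So the evaluation
map is bijective, and $|W|=nm$.
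\end{proof}

Fix such a set $W$. For $0\le j<n$, let $u_j$ be the unique element of
$x^jy^m+\Lambda$ vanishing on $W$. For $0\le k<m$, let $v_k$ be the unique
element of $x^ny^k+\Lambda$ vanishing on $W$. The $u_j$ form a basis of the
elements of $P_{n-1,m}$ vanishing on $W$, and the $v_k$ do so for $P_{n,m-1}$.
For $p=(x,y)$ we put
\[
 \varphi=(u_0,\dots,u_{n-1},v_0,\dots,v_{m-1})^T\,,\qquad
 X(p)=\diag(xI_n,yI_m)\,.
\]

\subsection*{A Hermitian pencil}

\begin{lemma}\label{le:kernel}
There is a Hermitian matrix $J=\diag(J_1,J_2)$, with blocks of sizes $n$ and
$m$, such that for all $p,p'\in\C^2$
\begin{equation}\label{eq:kernel}
 h(p)g(p')-g(p)h(p')\ =\ \bar\varphi(p')^T\,J\,\big(X(p)-X(p')\big)\,\varphi(p)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=(x,y)$ and $p'=(x',y')$, and denote the left hand side by $B$. We look
for a decomposition
\begin{equation}\label{eq:split}
 B=(x-x')B_1+(y-y')B_2\,,\qquad B_1\in P_{n-1,m}^{\otimes2},\quad
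 B_2\in P_{n,m-1}^{\otimes2}\,.
\end{equation}
Let $\tau$ exchange $x$ and $x'$. Since $B$ changes sign when $p$ and $p'$ are
exchanged, $B-\tau B$ is antisymmetric in $x,x'$ and $B+\tau B$ is
antisymmetric in $y,y'$. So one solution of \eqref{eq:split} is
\[
 B_1=\frac{B-\tau B}{2(x-x')}\,,\qquad B_2=\frac{B+\tau B}{2(y-y')}\,.
\]
The other solutions are exactly the pairs
$\big(B_1-(y-y')\Theta,\ B_2+(x-x')\Theta\big)$ with
$\Theta\in\Lambda\otimes\Lambda$.

Fix $p\in W$. Then $B(p,\cdot)=0$, so there is a unique $\theta_p\in\Lambda$
with
\[
 B_1(p,p')=(y-y')\,\theta_p(p')\,,\qquad B_2(p,p')=-(x-x')\,\theta_p(p')
\]
for all $p'$. By Lemma~\ref{le:half} there is a unique
$\Theta\in\Lambda\otimes\Lambda$ with $\Theta(p,\cdot)=\theta_p$ for all
$p\in W$. Hence \eqref{eq:split} has a \emph{unique} solution with
\begin{equation}\label{eq:vanish}
 B_1(p,\cdot)=B_2(p,\cdot)=0\qquad\text{for all }p\in W\,.
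\end{equation}
From now on $(B_1,B_2)$ denotes this solution.

Next fix $p'\in\overline W$. Then $B(\cdot,p')=0$, so
$B_1(p,p')=(y-y')\theta(p)$ and $B_2(p,p')=-(x-x')\theta(p)$ for some
$\theta\in\Lambda$. Every $p\in W$ differs from $p'$, so \eqref{eq:vanish} gives
$\theta(p)=0$. Thus $\theta=0$, and $B_1(\cdot,p')=B_2(\cdot,p')=0$. It follows
that
\[
 B_1=\bar u(p')^TJ_1\,u(p)\,,\qquad B_2=\bar v(p')^TJ_2\,v(p)
\]
for some matrices $J_1,J_2$. It also follows that the polynomials
$\bar B_j(p',p)$ satisfy \eqref{eq:vanish}. They satisfy \eqref{eq:split} as
well, since $B$ is real and antisymmetric. By uniqueness they equal
$B_j(p,p')$, which means that $J_1$ and $J_2$ are Hermitian.
\end{proof}

\begin{lemma}\label{le:pencil}
The matrix $J$ is invertible, and there is a matrix $A$ with $\im A\succeq0$
such that
\[
 \det(A-JX)\ =\ \det(-J)\cdot F\,.
\]
\end{lemma}

\begin{proof}
The entries of $\varphi$ together with $g$ form a basis of the elements of
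$P_{n,m}$ vanishing on $W$. This space contains the entries of $X\varphi$. It
also contains $h$, which has no term $x^ny^m$. So there are a unique matrix $E$
and unique vectors $a,b$ with
\begin{equation}\label{eq:real}
 (X+E)\varphi=a\,g\,,\qquad h=b^*\varphi\,.
\end{equation}
Conjugating coefficients gives $\bar\varphi^T(X+E^*)=a^*g$ and
$h=\bar\varphi^Tb$. Since $J$ commutes with $X$, the identity
\eqref{eq:kernel} becomes
\begin{align*}
 g(p')\,b^*\varphi(p)-g(p)\,\bar\varphi(p')^Tb\ =\ {}&
 g(p)\,\bar\varphi(p')^TJa-g(p')\,a^*J\varphi(p)\\
 &+\bar\varphi(p')^T(E^*J-JE)\,\varphi(p)\,.
\end{align*}
By linear independence,
\begin{equation}\label{eq:sym}
 JE=E^*J\,,\qquad Ja=-b\,.
\end{equation}

We claim that
\begin{equation}\label{eq:det}
 \det(X+E+s\,ab^*)\ =\ g+sh\qquad\text{for all }s\in\C\,.
\end{equation}
Both sides are affine in $s$, so it suffices to take $s=\pm i$. By
\eqref{eq:real} we have $(X+E+s\,ab^*)\varphi=a\,(g+sh)$. At a zero of $g+sh$
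outside $\cZ$ we have $h\ne0$ and hence $\varphi\ne0$. So the determinant
vanishes on the curve $g+sh=0$. The polynomial $g+sh$ is squarefree. Indeed, a
multiple component would meet the curve $h=0$ in $S$, as $\cO(n,m)$ is ample,
and this would give a non-transversal point of $\cZ$. Thus $g+sh$ divides the
determinant. Both are monic elements of $P_{n,m}$, which proves \eqref{eq:det}.

The kernel of $J$ is invariant under $X$. By \eqref{eq:sym} it is invariant
under $E$ and annihilated by $b^*$. So the determinant of the restriction of
$X+E$ to $\ker J$ divides $g+sh$ for all $s$. If $\ker J\ne0$, this is a
nonconstant common factor of $g$ and $h$, contrary to ($*$). Hence $J$ is
invertible.

Finally put $A=-J(E+i\,ab^*)=-JE+i\,bb^*$. By \eqref{eq:sym} we have
$\im A=bb^*$, and \eqref{eq:det} with $s=i$ gives the determinant.
\end{proof}

\subsection*{Making the certificate strict}

\begin{proof}[Proof of Theorem~\ref{th:main}]
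One direction is contained in Proposition~\ref{pr:cert}. For the other, let $F$
and $W$ be as above. Let $\mathcal B$ be a small closed ball around $F$ in the
affine space of monic elements of $P_{n,m}$. For $G\in\mathcal B$, the real and
imaginary parts of $G$ again satisfy ($*$). Their $2nm$ common zeros are simple
and depend smoothly on $G$. So $W$ continues to a half $W(G)$, and evaluation
of $\Lambda$ on $W(G)$ remains bijective. The constructions in
Lemmas~\ref{le:kernel} and \ref{le:pencil} consist of interpolation on $W(G)$
and comparison of coefficients. Therefore they yield matrices $J(G)$ and $A(G)$
which depend smoothly on $G$.

For $\varepsilon\ge0$ define
\[
 \Phi_\varepsilon(G)\ =\ \frac{\det\big(A(G)+i\varepsilon I-J(G)X\big)}
 {\det(-J(G))}\,.
\]
This is a monic element of $P_{n,m}$. By Lemma~\ref{le:pencil}, $\Phi_0$ is the
identity, and $\Phi_\varepsilon\to\Phi_0$ uniformly on $\mathcal B$. So for small
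$\varepsilon>0$ the continuous map
\begin{equation}\label{eq:fix}
 G\ \longmapsto\ F+G-\Phi_\varepsilon(G)
\end{equation}
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $G$,
and then $\Phi_\varepsilon(G)=F$.

Choose an invertible matrix $T=\diag(T_1,T_2)$ such that $\Sigma=-T^*J(G)T$ is
diagonal with entries $\pm1$. Let its two blocks start with their $\alpha_1$
and $\alpha_2$ negative entries, respectively. Since $T$ commutes with $X$, we
obtain
\[
 F=c_1\det(Y+A_1)\,,\qquad Y=\Sigma X\,,\qquad\im A_1\succ0\,,
\]
where $A_1=T^*(A(G)+i\varepsilon I)T$ and $c_1\ne0$.

It remains to return to the torus. We have
\[
 (A_1+iI)(A_1+iI)^*-(A_1-iI)(A_1-iI)^*\ =\ 4\im A_1\ \succ\ 0\,.
\]
So $A_1+iI$ is invertible, and $K_1=(A_1+iI)^{-1}(A_1-iI)$ satisfies
$\|K_1\|<1$. Put $D_1=(Y-iI)(Y+iI)^{-1}$. Then
\[
 2i\,(Y+A_1)\ =\ (A_1+iI)\,(I-K_1D_1)\,(Y+iI)\,.
\]
The diagonal entries of $Y$ are $\pm x$ and $\pm y$. By \eqref{eq:cayley}, the
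corresponding entries of $D_1$ are $(z/\zeta)^{\pm1}$ and $(w/\omega)^{\pm1}$,
and
\[
 \det(Y+iI)\ =\ (x+i)^n(y+i)^m(-z/\zeta)^{\alpha_1}(-w/\omega)^{\alpha_2}\,.
\]
Take determinants, divide by $(x+i)^n(y+i)^m$, and absorb the unimodular
constants of $D_1$ into $K_1$. This gives \eqref{eq:main}. By
Proposition~\ref{pr:cert}, the pair $(\alpha_1,\alpha_2)$ is the order of $f$.
\end{proof}

\subsection*{Consequences}

\begin{cor}\label{co:amoeba}
\begin{enumerate}
\item[(a)] Let $U_\alpha\subset P_{n,m}$ be the open set of polynomials whose
amoeba has the origin in a complement component of order $\alpha$. The
polynomials \eqref{eq:main} with $c\ne0$ and $\|K\|<1$ lie in $U_\alpha$, and
they include all of $U_\alpha$ outside a proper real algebraic subset of
$P_{n,m}$.
\item[(b)] Let $f$ be as in Lemma~\ref{le:generic}(b). Then $f_s$ has a
contractive certificate of size $n+m$ for all $s$ in a dense open subset of
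$\R^2\setminus\cA_f$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem~\ref{th:main}, Proposition~\ref{pr:cert} and
Lemma~\ref{le:generic}.
\end{proof}

Part (b) applies, for example, to every squarefree polynomial whose Newton
polygon is the rectangle $[0,n]\times[0,m]$ or the triangle with vertices
$(0,0),(d,0),(0,d)$. Its coefficients need not be generic.

\begin{cor}\label{co:jw}
Let $f\in P_{n,m}$ be transversal without zeros on $\T^2\cup\{(0,0)\}$. Then
$f$ has a representation \eqref{eq:stable} with $\Sigma-L\Sigma L^*\succ0$, where
\[
 \Sigma=\diag(-I_{\alpha_1},I_{n-\alpha_1},-I_{\alpha_2},I_{m-\alpha_2})
\]
and $\alpha$ is the order of $f$.
\end{cor}

\begin{proof}
Let $\Pi_\pm=(I\pm\Sigma)/2$ and $D_0=\diag(zI_n,wI_m)$. The monomial in
\eqref{eq:main} is $\det(\Pi_++\Pi_-D_0)$. Multiplying by this matrix from the
right gives
\[
 f=c\det(M_0-M_1D_0)\,,\qquad M_0=\Pi_+-K\Pi_-\,,\quad M_1=K\Pi_+-\Pi_-\,.
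\]
We have $M_0\Sigma M_0^*-M_1\Sigma M_1^*=I-KK^*\succ0$. Since $f(0,0)\ne0$, the
matrix $M_0$ is invertible, and we take $L=M_0^{-1}M_1$.
\end{proof}

\section{Computing the certificates}\label{se:computing}

Let $f=\sum_\beta f_\beta\,z^{\beta_1}w^{\beta_2}\in P_{n,m}$. By
Theorem~\ref{th:sos}, the origin lies outside $\cA_f$ if and only if the
following semidefinite program has a positive value. Maximize $\varepsilon$
over the Hermitian matrices $Q\succeq0$ of size $(n+1)(m+1)$, subject to
\[
 \sum_{\beta-\beta'=\gamma}\big(f_\beta\overline{f_{\beta'}}-Q_{\beta\beta'}\big)
 \ =\ \begin{cases}\varepsilon&\text{if }\gamma=0,\\0&\text{if }\gamma\ne0.\end{cases}
\]

To compute the matrix of Theorem~\ref{th:main}, one first solves $g=h=0$. The
proof of Lemma~\ref{le:half} shows that $W$ can then be chosen greedily, and
$J$ and $A$ are obtained by linear algebra. The derivative of the map
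\eqref{eq:fix} is $O(\varepsilon)$ on $\mathcal B$, so for small $\varepsilon$
its fixed point is found by iteration.

\begin{example}
Let $g=xy+1$ and $h=t(y-x)$ with $t>0$. Then $\cZ=\{(i,i),(-i,-i)\}$, and we
take $W=\{(i,i)\}$. We get $\varphi=(y-i,\,x-i)^T$ and
\[
 E=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
 a=\begin{pmatrix}1\\1\end{pmatrix},\qquad
 b=\begin{pmatrix}t\\-t\end{pmatrix},\qquad
 J=\begin{pmatrix}-t&0\\0&t\end{pmatrix}.
\]
The matrix $-J$ is positive on the first block and negative on the second. So
the corresponding polynomial $f$ has order $(0,1)$.
\end{example}

\begin{example}\label{ex:ising}
Transversality is not necessary for \eqref{eq:main}. Let $K_0$ be the circulant
matrix with first row $(1,e^{i\pi/4},0,e^{-i\pi/4})$. Its eigenvalues are
$1\pm\sqrt2$. The Kac--Ward formula for the Ising model \cite{kw} gives
\begin{multline*}
 \det\big(I-tK_0\diag(z,w,z^{-1},w^{-1})\big)\\
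 =\ (1+t^2)^2-t(1-t^2)(z+z^{-1}+w+w^{-1})\,.
\end{multline*}
As $t$ ranges over $(0,\sqrt2-1)$, we obtain certificates of size $4$ for all
the polynomials $f=zw\,(c-z-z^{-1}-w-w^{-1})$ with $c>4$. Here $f=f^*$.
\end{example}

\section{Outlook}\label{se:outlook}

The main remaining question is whether Theorem~\ref{th:main} holds without
transversality. A limit argument does not settle this, because our proof gives
no lower bound for $1-\|K\|$ near a non-transversal polynomial. The most
degenerate case is $f=f^*$, as in Example~\ref{ex:ising}. For such polynomials
we have the sums of squares certificate of Theorem~\ref{th:sos}, but in general
only the contractive certificate of unrestricted size from
Proposition~\ref{pr:cert}.

In $r\ge3$ variables the analog of Theorem~\ref{th:main} fails in large degree.
A matrix of size $n_1+\dots+n_r$ then has fewer entries than a polynomial of
multidegree $(n_1,\dots,n_r)$ has coefficients. We do not know whether, in these
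dimensions, the size in Proposition~\ref{pr:cert} can be bounded in terms of the
degree alone.

\begin{thebibliography}{99}

\bibitem{blekherman}
G.~Blekherman, \emph{Positive Gorenstein ideals}, Proc. Amer. Math. Soc.
\textbf{143} (2015); arXiv:1203.3775.

\bibitem{bssv}
G.~Blekherman, R.~Sinn, G.~G.~Smith, and M.~Velasco, \emph{Nonnegativity
certificates on real algebraic surfaces}, arXiv:2409.08834.

\bibitem{cw}
B.~J.~Cole and J.~Wermer, \emph{Ando's theorem and sums of squares}, Indiana
Univ. Math. J. \textbf{48} (1999).

\bibitem{fpt}
M.~Forsberg, M.~Passare, and A.~Tsikh, \emph{Laurent determinants and
arrangements of hyperplane amoebas}, Adv. Math. \textbf{151} (2000).

\bibitem{gkz}
I.~M.~Gel$'$fand, M.~M.~Kapranov, and A.~V.~Zelevinsky, \emph{Discriminants,
Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{gik}
J.~S.~Geronimo, P.~Iliev, and G.~Knese, \emph{Polynomials with no zeros on a
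face of the bidisk}, J. Funct. Anal. \textbf{270} (2016); arXiv:1301.3510.

\bibitem{gh}
P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, New
York, 1978.

\bibitem{gkvw}
A.~Grinshpan, D.~S.~Kaliuzhnyi-Verbovetskyi, V.~Vinnikov, and H.~J.~Woerdeman,
\emph{Stable and real-zero polynomials in two variables}, Multidimens. Syst.
Signal Process. \textbf{27} (2016); arXiv:1306.6655.

\bibitem{ghw}
G.~J.~Groenewald, S.~ter Horst, and H.~J.~Woerdeman, \emph{Indefinite
determinantal representations versus nonsingularities on the noncommutative
$d$-torus}, arXiv:2411.05385.

\bibitem{hv}
J.~W.~Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of
sets}, Comm. Pure Appl. Math. \textbf{60} (2007).

\bibitem{jw}
J.~D.~Jackson and H.~J.~Woerdeman, \emph{Minimal realizations and determinantal
representations in the indefinite setting}, Integral Equations Operator Theory
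\textbf{94} (2022).

\bibitem{kw}
M.~Kac and J.~C.~Ward, \emph{A combinatorial solution of the two-dimensional
Ising model}, Phys. Rev. \textbf{88} (1952).

\bibitem{kleiman}
S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio
Math. \textbf{28} (1974).

\bibitem{kummert}
A.~Kummert, \emph{Synthesis of two-dimensional lossless $m$-ports with
prescribed scattering matrix}, Circuits Systems Signal Process. \textbf{8}
(1989).

\bibitem{pv}
D.~Plaumann and C.~Vinzant, \emph{Determinantal representations of hyperbolic
polynomials: an elementary approach}, J. Symbolic Comput. \textbf{57} (2013).

\bibitem{purbhoo}
K.~Purbhoo, \emph{A Nullstellensatz for amoebas}, Duke Math. J. \textbf{141}
(2008).

\bibitem{tdw}
T.~Theobald and T.~de Wolff, \emph{Approximating amoebas and coamoebas by sums
of squares}, Math. Comp. \textbf{84} (2015); arXiv:1101.4114.

\bibitem{witt}
E.~Witt, \emph{Zerlegung reeller algebraischer Funktionen in Quadrate.
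Schiefk\"orper \"uber reellem Funktionenk\"orper}, J. Reine Angew. Math.
\textbf{171} (1934).

\end{thebibliography}

\end{document}
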